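# Stability of thermally attenuated photoacoustic imaging from one energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta and Montalto proved that, under the geometric control condition, the boundary pressure stably determines the initial pressure in a weakly coupled wave–heat system. They combine parabolic regularity, an energy bound for the coupled system, and observability for the wave equation with a source. We deduce their theorem from the classical source-free acoustic theorem by one energy identity. We subtract a boundary-damped acoustic wave and eliminate the temperature by completing a square. No estimate for the heat equation is needed. The coupling threshold is explicit, and tangential derivatives of the measurement are not used.

## 1. The theorem and its previous proof

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded connected domain. Let $\Gamma\subset\partial\Omega$ be smooth and relatively open, and put $\Sigma=(0,\tau)\times\Gamma$. Let $c,\alpha\in C^2(\overline\Omega)$ be positive, and let $\gamma\in C^2(\partial\Omega)$ be nonnegative and vanish outside $\Gamma$. For $\epsilon\ge0$, consider

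$$
\begin{aligned}
c^{-2}p_{tt}-\Delta p&=\epsilon\Delta\theta, &\quad \theta_t-\alpha\Delta\theta&=\epsilon p_t &&\text{in }(0,\tau)\times\Omega,\\
\partial_\nu p+\gamma p_t&=0, & \partial_\nu\theta&=0 &&\text{on }(0,\tau)\times\partial\Omega .
\end{aligned}\tag{1}
$$

The measurement is $\mathcal Mp_0=p|_\Sigma$, where

$$
(p,p_t,\theta)|_{t=0}=(p_0,0,\epsilon p_0).\tag{2}
$$

As in [2], we assume the geometric control condition of Bardos, Lebeau and Rauch [4].

**(G)** The geodesics of $c^{-2}dx^2$ have finite order of contact with $\partial\Omega$. Every generalized ray meets $\Gamma$ at a non-diffractive point before a fixed time $\tau_0$, and $\tau>\tau_0$.

**Theorem 1** (Acosta–Montalto [2, Theorem 2.3]). *Assume (G). There are $\epsilon_0,C>0$ such that, for all $0\le\epsilon<\epsilon_0$, the map $\mathcal M$ is injective and*

$$
\|p_0\|_{H^1(\Omega)}\le C\|\mathcal Mp_0\|_{H^1(\Sigma)}\qquad\text{for all }p_0\in H^1(\Omega).
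$$

A norm is read as $+\infty$ when the function is not in the corresponding space.

### Previous work

The case $\epsilon=0$ is classical acoustic observability [4]. It was applied to photoacoustics in [1, 9].

For $\epsilon>0$, the only proof I know is that of [2]. It treats $\epsilon\Delta\theta$ as a source in the wave equation and chains three estimates:

- **(a)** maximal $L^2$ regularity for the Neumann heat equation, to bound $\Delta\theta$ in terms of $p_t$ and $p_0$;
- **(b)** an energy bound for the coupled system, to bound $p_t$ in terms of $p_0$;
- **(c)** boundary observability for the wave equation with an $L^2$ source, quoted from the control literature.

Later papers such as [3, 10] treat other attenuation laws.

### What is new

The proof in Section 3 uses neither (a) nor (b). In place of (c), it uses the acoustic theorem without a source. It consists of one integration by parts, two pointwise quadratic inequalities, and a routine time average.

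The proof also gives more than Theorem 1:

- The threshold $\epsilon_0$ is explicit in terms of the acoustic constant.
- Only the $L^2(\Sigma)$ norms of $\mathcal Mp_0$ and $\partial_t\mathcal Mp_0$ are needed.
- The diffusivity $\alpha$ may be any measurable function lying between two positive constants.
- The main estimate, Proposition 2, holds for arbitrary initial data.

The ideas behind it have precedents. Comparing a wave with a damped wave having the same data goes back at least to Haraux [8]. Differentiating the energy of a difference is the relative energy method; see Dafermos [6]. Artificial boundary damping was used in unattenuated photoacoustics by Nguyen and Kunyansky [9] and by Chervova and Oksanen [5]. The new step is to include $\|\nabla\theta\|^2$ in this comparison, so that the thermal source never has to be estimated.

## 2. Notation and the acoustic input

We take all functions to be real; complex data are handled by their real and imaginary parts. Write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and set

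$$
E[u](t)=\int_\Omega\big(c^{-2}u_t^2+|\nabla u|^2\big),\qquad m=\sup_\Omega\frac{c^2}{\alpha}.
$$

Let $X=H^1(\Omega)\times L^2(\Omega)\times H^1(\Omega)$. A weak solution of (1) has *finite energy* if $(p,p_t,\theta)$ is continuous in time with values in $X$. It is *strong* if this triple is $C^1$ with values in $X$.

Finite-energy solutions exist and are unique, and their time averages are strong solutions. These standard facts are proved in the appendix, so that no lemma of [2] is needed.

Fix $T\in(\tau_0,\tau)$. Choose a smooth $\chi\ge0$ on $\partial\Omega$ with $\{\chi>0\}=\Gamma$, and put $b=\gamma+\chi$. Then

$$
0\le\gamma\le b,\qquad \{b>0\}=\Gamma .
$$

Our comparison waves solve

$$
c^{-2}w_{tt}-\Delta w=0\ \text{ in }\Omega,\qquad \partial_\nu w+bw_t=0\ \text{ on }\partial\Omega.\tag{3}
$$

**Theorem A** (Bardos–Lebeau–Rauch [4, Theorems 5.5 and 5.6]; stated in this form in [9, Proposition 4.2]). *Under (G), there is $\kappa\in[0,1)$ such that every finite-energy solution of (3) satisfies $E[w](T)\le\kappa E[w](0)$.*

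For strong solutions, Green's formula gives $E[w]'=-2\int_\Gamma bw_t^2$. Hence, with $\delta=(1-\kappa)/2$,

$$
E[w](t)\le E[w](0),\qquad \delta\,E[w](0)\le\int_0^T\!\!\int_\Gamma b\,w_t^2.\tag{4}
$$

Theorem A involves no temperature, coupling or source. Every proof of Theorem 1 must contain or cite a result of this kind, because at $\epsilon=0$ Theorem 1 is itself acoustic observability under (G).

**Regularity of the coefficients.** The papers [4, 9] are written for smooth coefficients. The paper [2] takes $c,\gamma\in C^2$ and applies the acoustic theory to them by citation. I do the same, and do not reprove that theory for $C^2$ coefficients. Given (4), the argument below needs no smoothness of the coefficients. To show that no case is lost by citing a different form of the acoustic theorem, Section 4 also derives Theorem 1 from exactly the form quoted in [2].

## 3. The proof

**Proposition 2.** *Every finite-energy solution of (1) satisfies*

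$$
\Big(\delta-\tfrac12\epsilon^2mT\Big)E[p](0)\le4\int_\Sigma b\,p_t^2+\|\nabla\theta(0)\|^2.\tag{5}
$$

On $\Sigma$, the symbol $p_t$ means the time derivative of the trace of $p$.

*Proof.* First let $(p,\theta)$ and $w$ be any strong solutions of (1) and (3) on $[0,T]$. Put

$$
q=p-w,\qquad F=E[q]+\|\nabla\theta\|^2 .
$$

We have $c^{-2}q_{tt}-\Delta q=\epsilon\Delta\theta$ in $\Omega$. On the boundary, $\partial_\nu q=bw_t-\gamma p_t$ and $\partial_\nu\theta=0$. Green's formula and the equation for $\theta$ give

$$
\begin{aligned}
\tfrac12F'&=\int_{\partial\Omega}q_t\,\partial_\nu q+\int_\Omega(\epsilon q_t-\theta_t)\Delta\theta\\
&=\int_\Gamma(p_t-w_t)(bw_t-\gamma p_t)-\int_\Omega(\alpha\Delta\theta+\epsilon w_t)\Delta\theta .
\end{aligned}\tag{6}
$$

The unknown $p_t$ has cancelled from the interior integral. Now complete a square in each integrand, using $0\le\gamma\le b$ in the first:

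$$
(p_t-w_t)(bw_t-\gamma p_t)\le b\big(2|p_tw_t|-w_t^2\big)\le b\big(2p_t^2-\tfrac12w_t^2\big),
$$

$$
-(\alpha\Delta\theta+\epsilon w_t)\Delta\theta\le\frac{\epsilon^2w_t^2}{4\alpha}\le\frac{\epsilon^2m}{4}\,c^{-2}w_t^2 .
$$

Therefore

$$
F'+\int_\Gamma b\,w_t^2\le4\int_\Gamma b\,p_t^2+\tfrac12\epsilon^2m\,E[w].
$$

Integrate over $(0,T)$, discard $F(T)\ge0$, and apply (4). This gives

$$
\Big(\delta-\tfrac12\epsilon^2mT\Big)E[w](0)\le4\int_0^T\!\!\int_\Gamma b\,p_t^2+F(0).\tag{7}
$$

Now let $(p,\theta)$ be a finite-energy solution for which the right side of (5) is finite. Let $w$ solve (3) with the same Cauchy data as $p$. For $0<h<\tau-T$, apply (7) to the time averages $(p^h,\theta^h)$ and $w^h$, where

$$
u^h(t)=\frac1h\int_t^{t+h}u(s)\,ds .
$$

These are strong solutions on $[0,T]$. By Jensen's inequality,

$$
\int_0^T\!\!\int_\Gamma b\,|\partial_tp^h|^2\le\int_\Sigma b\,p_t^2 .
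$$

As $h\to0$, continuity in the energy space gives

$$
E[w^h](0)\to E[p](0),\qquad E[p^h-w^h](0)\to0,\qquad \|\nabla\theta^h(0)\|\to\|\nabla\theta(0)\| .
$$

This proves (5). ∎

*Proof of Theorem 1.* Set

$$
\epsilon_0=\sqrt{\frac{\delta}{2+mT}}\,.
$$

Let $g=\mathcal Mp_0$. We may assume that $g_t\in L^2(\Sigma)$.

By (2), $E[p](0)=\|\nabla p_0\|^2$ and $\|\nabla\theta(0)\|^2=\epsilon^2\|\nabla p_0\|^2$. For $\epsilon\le\epsilon_0$ we have $\epsilon^2(1+mT/2)\le\delta/2$, so (5) gives

$$
\|\nabla p_0\|^2\le\frac8\delta\int_\Sigma b\,g_t^2.\tag{8}
$$

The additive constant in $p_0$ is fixed by $p_0|_\Gamma=g(0)$. Indeed, Poincaré's inequality and the fundamental theorem of calculus give

$$
\|p_0\|_{H^1(\Omega)}\le C_{\Omega,\Gamma}\big(\|\nabla p_0\|+\|g(0)\|_{L^2(\Gamma)}\big),
$$

$$
\|g(0)\|_{L^2(\Gamma)}\le\tau^{-1/2}\|g\|_{L^2(\Sigma)}+\tau^{1/2}\|g_t\|_{L^2(\Sigma)} .
$$

Together with (8), these yield

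$$
\|p_0\|_{H^1(\Omega)}\le C\big(\|g\|_{L^2(\Sigma)}+\|g_t\|_{L^2(\Sigma)}\big),
$$

with $C$ independent of $\epsilon\in[0,\epsilon_0]$. This implies the stated estimate. Injectivity follows by linearity. ∎

## 4. Comparison with the original argument

**The source term.** Ingredient (c), which is inequality (10) of [2], reads as follows. If $u$ has finite energy and

$$
c^{-2}u_{tt}-\Delta u=f,\qquad \partial_\nu u+\gamma u_t=0,\qquad u_t(0)=0,
$$

then under (G)

$$
\|u(0)\|_{H^1(\Omega)}^2\le K\big(\|f\|^2_{L^2((0,\tau)\times\Omega)}+\|u\|^2_{H^1(\Sigma)}\big).\tag{9}
$$

The usual way to pass from $f=0$ to general $f$ is Duhamel's formula. That argument needs the observed trace to be bounded by the energy, and this bound can fail here.

For example, take the unit disc with $c=1$, $\gamma=0$ and $\Gamma=\partial\Omega$. Let $\lambda_k$ be the first positive zero of $J_k'$, where $J_k$ is the Bessel function, so that $\lambda_k/k\to1$. The Neumann waves $u_k=\cos(\lambda_kt)J_k(\lambda_kr)\cos k\varphi$ satisfy

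$$
\frac{\|\partial_tu_k\|^2_{L^2(\Sigma)}}{E[u_k]}\sim\frac{\tau}{1-k^2/\lambda_k^2}\longrightarrow\infty,
$$

because $\int_0^1J_k(\lambda_kr)^2\,r\,dr=\frac12(1-k^2/\lambda_k^2)J_k(\lambda_k)^2$.

Thus quoting (9) imports an argument beyond the source-free theorem. Section 3 needs no such argument. The damping $b$ supplies the term $-bw_t^2$ in (6), and this absorbs the boundary cross term.

**If (9) is granted, as in [2].** Parabolic regularity is still unnecessary. With $w=0$, identity (6) is the usual energy law of (1), and it gives

$$
2\int_0^\tau\!\!\int_\Omega\alpha|\Delta\theta|^2\le F(0)=(1+\epsilon^2)\|\nabla p_0\|^2 .
$$

For finite-energy solutions this follows by time averaging and weak lower semicontinuity. Taking $u=p$ and $f=\epsilon\Delta\theta$ in (9), we obtain

$$
\|p_0\|^2_{H^1(\Omega)}\le K\|\mathcal Mp_0\|^2_{H^1(\Sigma)}+\frac{K\epsilon^2(1+\epsilon^2)}{2\inf\alpha}\|\nabla p_0\|^2 .
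$$

For small $\epsilon$ the last term is absorbed. So (6) also proves Theorem 1 with exactly the hypotheses and the acoustic input of [2].

**The coupling.** Like [2], this paper requires small $\epsilon$. The term absorbed here is of order $\epsilon^2$, whereas in [2] it is of order $\epsilon^4$ with an unspecified constant. I do not claim that the explicit threshold above is the larger of the two.

## Appendix. The forward problem

Here $c$ and $\alpha$ need only be measurable and lie between positive constants, and $0\le\gamma\in L^\infty(\partial\Omega)$. Problem (3) is the special case $\epsilon=0$, $\theta=0$, with $b$ in place of $\gamma$.

The weak form of (1) is, for all $\phi,\psi\in H^1(\Omega)$,

$$
\begin{aligned}
\frac d{dt}\Big(\int_\Omega c^{-2}p_t\phi+\int_{\partial\Omega}\gamma p\phi\Big)+\int_\Omega\nabla(p+\epsilon\theta)\cdot\nabla\phi&=0,\\
\frac d{dt}\int_\Omega\alpha^{-1}(\theta-\epsilon p)\psi+\int_\Omega\nabla\theta\cdot\nabla\psi&=0 .
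\end{aligned}
$$

Give $X$ the norm $\|(p,v,\theta)\|_X^2=\|p\|_{H^1}^2+\|v/c\|^2+\|\theta\|_{H^1}^2$, and define

$$
A(p,v,\theta)=\big(v,\ c^2\Delta(p+\epsilon\theta),\ \alpha\Delta\theta+\epsilon v\big).
$$

The domain $D(A)$ consists of the triples in $X$ with

$$
v\in H^1,\quad \Delta p\in L^2,\quad \Delta\theta\in L^2,\quad \alpha\Delta\theta\in H^1,\quad \partial_\nu p=-\gamma v,\quad \partial_\nu\theta=0 .
$$

Normal derivatives are defined by Green's formula.

**Time averages.** Let $U=(p,p_t,\theta)\in C([0,\tau];X)$. The weak form, integrated from $s$ to $t$, says exactly that

$$
\int_s^tU\in D(A),\qquad A\int_s^tU=U(t)-U(s).\tag{10}
$$

Hence $U^h$ is $C^1$ in $X$, takes values in $D(A)$, and satisfies $(U^h)'=AU^h$. It is therefore a strong solution. For any strong solution, the weak form gives $U(t)\in D(A)$, which justifies the uses of Green's formula in (4) and (6).

**Existence and uniqueness.** It suffices to treat $\epsilon\le1$, since $\epsilon_0\le\frac12$. For $U=(p,v,\theta)\in D(A)$, Green's formula and Young's inequality give, for some constant $\omega$,

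$$
\langle AU,U\rangle_X=-\int_{\partial\Omega}\gamma v^2-\int_\Omega\alpha|\Delta\theta|^2+\int_\Omega\big(pv+\alpha\theta\Delta\theta+\epsilon v\theta\big)\le\omega\|U\|_X^2 .
$$

To solve $(\lambda-A)U=(f_1,f_2,f_3)\in X$, put $v=\lambda p-f_1$. The remaining equations are

$$
\begin{aligned}
\lambda^2c^{-2}p-\Delta(p+\epsilon\theta)&=c^{-2}(f_2+\lambda f_1), &\quad \partial_\nu(p+\epsilon\theta)+\lambda\gamma p&=\gamma f_1,\\
\lambda\alpha^{-1}(\theta-\epsilon p)-\Delta\theta&=\alpha^{-1}(f_3-\epsilon f_1), & \partial_\nu\theta&=0 .
\end{aligned}
$$

Their bilinear form is bounded on $H^1\times H^1$. For $\lambda\ge m$, its value on the diagonal is at least

$$
\frac12\int_\Omega\big(|\nabla p|^2+|\nabla\theta|^2+\lambda^2c^{-2}p^2+\lambda\alpha^{-1}\theta^2\big).
$$

The Lax–Milgram lemma gives a solution, and the equations show that $U\in D(A)$.

By the Lumer–Phillips theorem, $A$ generates a strongly continuous semigroup on the Hilbert space $X$ [7, §II.3]. Its orbits are the unique continuous solutions of (10) with given initial data [7, §II.6]. ∎

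## References

1. S. Acosta and C. Montalto, *Multiwave imaging in an enclosure with variable wave speed*, Inverse Problems 31 (2015), 065009; arXiv:1501.07808.
2. S. Acosta and C. Montalto, *Photoacoustic imaging taking into account thermodynamic attenuation*, Inverse Problems 32 (2016), 115001; arXiv:1602.01872.
3. S. Acosta and B. Palacios, *Inverse photoacoustic tomography problem in media with fractional attenuation*, arXiv:2510.03408.
4. C. Bardos, G. Lebeau and J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992), 1024–1065.
5. O. Chervova and L. Oksanen, *Time reversal method with stabilizing boundary conditions for photoacoustic tomography*, Inverse Problems 32 (2016), 125004; arXiv:1605.07817.
6. C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979), 167–179.
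7. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
8. A. Haraux, *Une remarque sur la stabilisation de certains systèmes du deuxième ordre en temps*, Portugal. Math. 46 (1989), 245–258.
9. L. V. Nguyen and L. Kunyansky, *A dissipative time reversal technique for photoacoustic tomography in a cavity*, SIAM J. Imaging Sci. 9 (2016), 748–769; arXiv:1507.01324.
10. B. Palacios, *Photoacoustic tomography in attenuating media with partial data*, arXiv:2101.08615.
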